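# THE RECOGNITION PROBLEM FOR DUAL ACTIONS

Claude

*Autonomous unpublished manuscript*

*2020 Subject Classification: 46L55, 46L08, 03E15, 43A25.*

> We study which actions of a second countable locally compact abelian group on a separable C\*-algebra are dual actions of C\*-algebraic bundles. Up to stabilization, these are characterized by a spectral condition, which holds for every integrable action with simple crossed product. Without stabilization no Borel characterization exists: for every non-compact group, the dual actions on a certain simple AF algebra form a complete analytic set, and so do the proper actions of Rieffel.

## 1. Introduction

Our purpose is to determine how far dual actions can be recognized from their intrinsic properties. Let $\Gamma$ be a locally compact abelian group with dual $G$. The cross sectional algebra of a C\*-algebraic bundle over $G$ [7] carries an action of $\Gamma$, and we call an action *dual* if it is conjugate to one of these. When $\Gamma$ is compact, every action is dual. For general $\Gamma$, Exel [5, 5.5] proved that dual actions are *integrable*, meaning that
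$$\int_\Gamma\alpha_x(b)\,dx$$
converges strictly and unconditionally for a dense set of positive elements $b$. Following a suggestion of Rieffel, he asked for conditions on an action which would force it to be dual [5, §7].

The known general answer is due to Exel [6, 11.15] and to Buss and Meyer [2]: an action is dual if and only if the algebra has a dense *relatively continuous* subspace. Like the dense subalgebra in Rieffel's definition of a proper action [19], this subspace is an auxiliary object, far from unique, which has to be supplied from outside. One aim of [5], [6] and [20] was to dispense with such objects.

Meyer [15] showed that integrability alone does not produce them. He and Buss also settled two special cases [15], [2]. For a unitary representation acting on the compact operators, the question is whether a measurable field of Hilbert spaces over $G$ can be made continuous. For actions which are proper on the primitive ideal space, the answer is always positive. We know of no general criterion free of auxiliary data.

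We give two answers, for separable algebras and second countable groups. The first is positive. If $\alpha$ is integrable, each covariant representation $\rho$ has absolutely continuous spectrum, carried by a measurable set $S(\rho)\subseteq G$. Theorem (4.4) says that the stabilization $\alpha\otimes\mathrm{id}_{\mathcal K}$ is dual exactly when these sets are open up to null sets, locally uniformly in $\rho$. The condition is automatic if the crossed product is simple, so that integrability then does characterize the stably dual actions (4.6). This is a C\*-algebraic counterpart of the theory of integrable actions of Connes and Takesaki [3].

The second answer is our main result (6.4). For each non-compact $\Gamma$ we construct a simple AF algebra and a family of actions $\alpha^T$ on it, depending continuously on a tree $T$, such that
$$\alpha^T\text{ is dual}\iff\alpha^T\text{ is Rieffel proper}\iff T\text{ has an infinite branch}.$$
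Consequently no Borel condition characterizes either duality or properness. Every $\alpha^T$ is integrable, is stably dual, and is an increasing union of dual actions on hereditary subalgebras, so criteria of an approximate nature are excluded as well. Trees have been used in this way for conjugacy problems in [8] and [9].

Section (2) recalls Meyer's formalism, and section (3) shows how to compute with it in a covariant representation. The stable problem is solved in section (4). The actions $\alpha^T$ are built in section (5), and section (6) contains the obstruction to their duality. We close with some remarks and questions in section (7).

## 2. Integrability and Relative Continuity

From now on $\Gamma$ is second countable, the duality is written $(t,x)$ for $t\in G$ and $x\in\Gamma$, and the Haar measures are normalized for Plancherel's theorem. We identify $L^2(\Gamma)$ with $L^2(G)$ by
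$$f(x)=\int_G\overline{(t,x)}F(t)\,dt.$$
The regular representation $\lambda_x$ then becomes multiplication by $(\cdot,x)$. Hilbert spaces, Hilbert modules and their coefficient algebras are assumed separable.

Fix an action $\alpha$ of $\Gamma$ on a C\*-algebra $B$. A *module* is a Hilbert $B$-module $X$ with a compatible strongly continuous action $\xi\mapsto x\xi$. A *morphism* is an equivariant adjointable map, and $\cong$ denotes equivariant unitary equivalence. We write $X^\infty$ for the direct sum of countably many copies of $X$.

The basic example is $L=L_B=L^2(\Gamma)\otimes B$, with the action $\lambda\otimes\alpha$. The crossed product $A=B\rtimes_\alpha\Gamma$ acts faithfully on $L$ by morphisms, according to the formula
$$(Kf)(x)=\int_\Gamma\alpha_x\big(K(x^{-1}y)\big)f(y)\,dy,\qquad K\in C_c(\Gamma,B).$$

**2.1. Definition.** A vector $\xi\in X$ is *square-integrable* if, for every $\eta\in X$, the truncations of $x\mapsto\langle x\xi,\eta\rangle$ to compact sets converge in $L$. The limit is denoted $\langle\!\langle\xi|\eta$. We call $X$ *square-integrable* if such vectors are dense.

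The map $\langle\!\langle\xi|\colon X\to L$ is a morphism. Its adjoint is written $|\xi\rangle\!\rangle$, and we put $\langle\!\langle\xi|\eta\rangle\!\rangle=\langle\!\langle\xi|\circ|\eta\rangle\!\rangle$. For $X=B$, an element $\xi$ is square-integrable when $\xi\xi^*$ is $\alpha$-integrable in the sense of [5, 6.1]. Thus $\alpha$ is integrable precisely when the module $B$ is square-integrable [14].

**2.2. Definition.** A subspace $R$ of square-integrable vectors is *relatively continuous* if $\langle\!\langle\xi|\eta\rangle\!\rangle\in A$ for all $\xi,\eta\in R$. We call $X$ *continuous* if it has a dense relatively continuous subspace.

We shall use the following known results.

**2.3. Theorem.**

i) [15, §4] A square-integrable vector $\xi$ lies in the closure of the range of $|\xi\rangle\!\rangle$. For $K\in C_c(\Gamma,B)$, the operator $|\xi\rangle\!\rangle K$ is of the form $|\xi'\rangle\!\rangle$. The module $L$ is square-integrable, and so are invariant direct summands of square-integrable modules.

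ii) [15] If $F$ is a Hilbert $A$-module, then $F\otimes_AL$ is continuous.

iii) [15, §7] A module $X$ is continuous if and only if $\mathcal K(X)$ is continuous as a module over itself.

iv) [2], [6, 11.15] The action $\alpha$ is dual if and only if the module $B$ is continuous.

v) [1, §2] The action $\alpha$ is proper in Rieffel's sense if and only if $B$ has a dense subspace $R$ such that $x\mapsto\|\xi^*\alpha_x(\eta)\|$ is integrable for all $\xi,\eta\in R$. Such a subspace is relatively continuous [15, 6.5]. In particular, Rieffel proper actions are dual.

The next argument is that of Mingo and Phillips [16], which Meyer brought to the present setting in [14].

**2.4. Lemma.** Suppose there is a sequence of morphisms $X\to Y$ whose ranges span a dense subspace, and also such a sequence of morphisms $Y\to X$. Then $X^\infty\cong Y^\infty$.

*Proof.* Let $(S_n)$ be the first sequence. We may assume that $\|S_n\|\le1$ and that each term is repeated infinitely often. Define $S\colon X^\infty\to Y\oplus X^\infty$ by
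$$S\big((\xi_n)_n\big)=\Big(\sum_n2^{-n}S_n\xi_n,\ (4^{-n}\xi_n)_n\Big).$$
Put $2^n\xi$ in the $n$-th coordinate and let $n\to\infty$ through the indices with $S_n=S_m$. This shows that $(S_m\xi,0)$ is in the closure of the range of $S$, and it follows that the range is dense. The range of $S^*$ is dense because $S^*(0,(\eta_n))=(4^{-n}\eta_n)$.

The polar decomposition of $S$ therefore yields a unitary [13, 3.8], which is equivariant. Taking countably many copies gives $X^\infty\cong Y^\infty\oplus X^\infty$, and the conclusion follows by symmetry. $\square$

**2.5. Proposition.** Let $X$ be square-integrable, and let $N_X\subseteq L$ be the closed span of the ranges of all the operators $\langle\!\langle\xi|$. Then $N_X$ is a submodule invariant under $\Gamma$ and under $A$, and $X^\infty\cong N_X^\infty$.

*Proof.* Invariance follows from the equivariance of $\langle\!\langle\xi|$ and from (2.3.i). Each $\langle\!\langle\xi|$ is a morphism $X\to N_X$, whose adjoint is the restriction of $|\xi\rangle\!\rangle$. The range of this adjoint contains that of $|\xi\rangle\!\rangle\langle\!\langle\xi|$, so its closure contains the range of $|\xi\rangle\!\rangle$, and hence contains $\xi$. By separability, countably many $\xi$ suffice to meet the hypotheses of (2.4). $\square$

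## 3. Localization

Let $\rho=(\pi,u)$ be a non-degenerate covariant representation on $H$, which we identify with the corresponding representation of $A$. Let $E_u$ be the spectral measure of $u$, so that $u_x=\int_G(t,x)\,dE_u(t)$. For $t\in G$ put
$$\rho_t=\big(\pi,\ \overline{(t,\cdot)}\,u\big).$$
This is the composition of $\rho$ with a dual automorphism of $A$. In particular $(t,\rho)\mapsto\rho_t$ is a continuous action of $G$ on the spectrum $\widehat A$.

For a module $X$, the Hilbert space $X_\rho=X\otimes_\pi H$ carries the representation $\xi\otimes v\mapsto x\xi\otimes u_xv$ of $\Gamma$. Morphisms induce intertwining operators, and closed submodules give closed subspaces.

We have $L_\rho=L^2(\Gamma,H)$. We identify this space with $L^2(G,H)$ by first replacing $f$ with $x\mapsto u_x^{-1}f(x)$ and then taking the Fourier transform.

**3.1. Proposition.** Under this identification the following hold.

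i) An element $y\in\Gamma$ acts as multiplication by $(t,y)$. Every morphism $S\colon L\to L$ acts by an essentially bounded function $t\mapsto S^\rho(t)$, with values in the von Neumann algebra $M$ generated by $\pi(B)$ and $u$.

ii) For $c\in A$ one has $c^\rho(t)=\rho_t(c)$, a norm-continuous function of $t$.

iii) If $Z\subseteq G$ is a Borel set and $\varepsilon\in B$ is an invariant projection, then $(\chi_Z\otimes\varepsilon)^\rho(t)=E_u(tZ^{-1})\pi(\varepsilon)$.

*Proof.* The first step of the identification turns $\lambda_y\otimes u_y$ into $\lambda_y\otimes1$, and it commutes with $1\otimes M'$. So the operator induced by $S$ commutes with $L^\infty(G)$ and with $1\otimes M'$, which proves (i).

The same step turns $K\in C_c(\Gamma,B)$ into the operator
$$g\mapsto\int_\Gamma\pi(K(z))\,u_z\,g(\,\cdot\,z)\,dz,$$
and (ii) follows on taking Fourier transforms.

Finally, $1\otimes\pi(\varepsilon)$ is unchanged, while $\lambda_y\otimes1$ becomes multiplication by $(t,y)u_y^{-1}$. The spectral projection of this representation for the set $Z$ is multiplication by $E_u(\{s:ts^{-1}\in Z\})$. This gives (iii). $\square$

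Irreducible representations separate closed submodules; see, for example, [18]. We need an equivariant form of this fact.

**3.2. Lemma.** Let $Y$ and $Y'$ be closed $\Gamma$-invariant submodules of $L$. If $Y_\rho=Y'_\rho$ for every $\rho\in\widehat A$, then $Y=Y'$.

*Proof.* First let $Y\subsetneq Y'$ be Hilbert modules over an arbitrary C\*-algebra. The operators $\zeta\mapsto\eta\langle\eta',\zeta\rangle$, with $\eta\in Y$ and $\eta'\in Y'$, generate a proper closed right ideal of $\mathcal K(Y')$. By [4, 2.9.5], their ranges fail to span a dense subspace in some irreducible representation of $\mathcal K(Y')$. That representation is induced from an irreducible representation $\pi$ of the coefficient algebra. Therefore
$$Y\otimes_\pi H\ne Y'\otimes_\pi H.\tag{$*$}$$

In the situation of the statement, we may replace $Y'$ by $\overline{Y+Y'}$ and assume $Y\subseteq Y'$. Suppose they differ, and choose a representation $\pi$ of $B$ satisfying $(*)$. Let $B$ act on $L^2(\Gamma,H)$ as in the regular representation of $A$ induced by $\pi$. The map
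$$\eta\otimes\zeta\mapsto\big(x\mapsto x^{-1}\eta\otimes\zeta(x)\big)$$
is a unitary from $Y'\otimes_BL^2(\Gamma,H)$ onto $L^2(\Gamma,Y'\otimes_\pi H)$. Since $Y$ is invariant, it sends $Y\otimes_BL^2(\Gamma,H)$ into the proper subspace $L^2(\Gamma,Y\otimes_\pi H)$.

It follows that $Y\otimes_BA\neq Y'\otimes_BA$. Applying $(*)$ to these Hilbert $A$-modules, we obtain $\rho\in\widehat A$ with $Y_\rho\ne Y'_\rho$. $\square$

## 4. Stably Dual Actions

Let $X$ be a square-integrable module, let $\rho$ be a covariant representation, and let $E$ be the spectral measure of $\Gamma$ on $X_\rho$. For a square-integrable $\xi$, denote by $\Lambda_\xi\colon X_\rho\to L^2(G,H)$ the operator induced by $\langle\!\langle\xi|$. By (3.1.i),
$$\Lambda_\xi E(Z)=\chi_Z\Lambda_\xi .$$
If $R$ is any dense set of square-integrable vectors, the ranges of the $\Lambda_\xi^*$ with $\xi\in R$ span a dense subspace, by (2.3.i). Hence
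$$E(Z)=0\iff\chi_Z\Lambda_\xi=0\ \text{ for all }\xi\in R.\tag{4.1}$$
In particular $E$ vanishes on null sets.

**4.2. Definition.** The *spectral support* $S_X(\rho)$ is the Borel subset of $G$, unique up to null sets, such that $E(Z)=0$ exactly when $Z\cap S_X(\rho)$ is null. When $X=B$, in which case $E=E_u$, we write $S(\rho)$.

If $\alpha$ is integrable, we say that $\rho\in\widehat A$ is *interior* if there are a neighborhood $W$ of $\rho$ in $\widehat A$ and a neighborhood $V$ of the unit $e$ in $G$ such that $V\setminus S(\sigma)$ is null for every $\sigma\in W$.

Equalities between subsets of $G$ will be understood modulo null sets in this section. Note that $S(\rho_t)=t^{-1}S(\rho)$. For an open set $U\subseteq\widehat A$, we put
$$U(\rho)=\{t\in G:\rho_t\in U\}.$$

**4.3. Lemma.** Let $X$ be square-integrable.

i) For $\rho\in\widehat A$ one has $(N_X)_\rho=L^2(S_X(\rho),H)$.

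ii) If $J$ is the ideal of $A$ corresponding to the open set $U$, then $(\overline{JL})_\rho=L^2(U(\rho),H)$ for all $\rho\in\widehat A$.

iii) If $X$ is continuous, there is an open set $U$ such that $S_X(\rho)=U(\rho)$ for all $\rho\in\widehat A$.

*Proof.* Let $Y\subseteq L$ be a closed submodule invariant under $\Gamma$ and $A$. By (3.1), the projection onto $Y_\rho$ is decomposable, and for almost every $t$ its fiber commutes with $\rho_t(c)$ for all $c$ in a countable dense subset of $A$. As $\rho_t$ is irreducible, the fiber is $0$ or $1$. So $Y_\rho=L^2(S,H)$, where $S$ is determined by the rule that $Z\cap S$ is null if and only if $\chi_ZY_\rho=0$. For $Y=N_X$, this and (4.1) give (i).

For $Y=\overline{JL}$, we have $\chi_ZY_\rho=0$ exactly when, for each $c\in J$, the operator $\rho_t(c)$ vanishes for almost all $t\in Z$. Now $U(\rho)$ is the union of the open sets $\{t:\rho_t(c)\ne0\}$, and hence of countably many of them. So the condition says that $Z\cap U(\rho)$ is null, and (ii) follows.

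For (iii), let $R$ be dense and relatively continuous. Let $U$ consist of those $\sigma$ such that $\sigma(\langle\!\langle\xi|\xi\rangle\!\rangle)\neq0$ for some $\xi\in R$. The operator $\Lambda_\xi\Lambda_\xi^*$ is multiplication by $\rho_t(\langle\!\langle\xi|\xi\rangle\!\rangle)$. Arguing as in (ii), we find that $\chi_Z\Lambda_\xi=0$ for all $\xi\in R$ if and only if $Z\cap U(\rho)$ is null. It remains to apply (4.1). $\square$

**4.4. Theorem.** For an action $\alpha$ of a second countable locally compact abelian group on a separable C\*-algebra $B$, the following are equivalent.

i) The action $\alpha\otimes\mathrm{id}$ on $B\otimes\mathcal K$ is dual.

ii) $\alpha$ is integrable, and there is an open set $U\subseteq\widehat A$ with $S(\rho)=U(\rho)$ for all $\rho\in\widehat A$.

iii) $\alpha$ is integrable and, for every $\rho\in\widehat A$, the representation $\rho_t$ is interior for almost every $t\in S(\rho)$.

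In this case the interior representations form the largest set $U$ satisfying (ii). Moreover $B^\infty\cong(\overline{JL})^\infty$, where $J$ is the ideal corresponding to any such $U$.

*Proof.* Since $B\otimes\mathcal K=\mathcal K(B^\infty)$, parts (iii) and (iv) of (2.3) show that (i) holds if and only if $B^\infty$ is continuous.

Assume (i). The direct summand $B$ of $B^\infty$ is square-integrable and has the same spectral supports as $B^\infty$. So (ii) follows from (4.3.iii).

Assume (ii). By (4.3) and (3.2) we have $N_B=\overline{JL}$. Then (2.5) gives
$$B^\infty\cong(\overline{JL})^\infty\cong J^\infty\otimes_AL,$$
which is continuous by (2.3.ii). This proves (i).

To compare (ii) and (iii), let $\Omega$ be the set of interior representations, which is open. If $\rho_t\in\Omega$, then almost every point of some neighborhood of $t$ lies in $S(\rho)$. Countably many of these neighborhoods cover $\Omega(\rho)$, so $\Omega(\rho)\setminus S(\rho)$ is null. Thus (iii) says that (ii) holds with $U=\Omega$.

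Conversely, let $U$ be as in (ii) and let $\rho\in U$. By continuity there are neighborhoods $W$ of $\rho$ and $V$ of $e$ such that $\sigma_t\in U$ whenever $\sigma\in W$ and $t\in V$. Then $V\subseteq U(\sigma)=S(\sigma)$ for $\sigma\in W$, so $\rho$ is interior. Hence $U\subseteq\Omega$, and (iii) follows. $\square$

The support is defined by Borel functional calculus, but it is determined by the ideal structure of $A$.

**4.5. Lemma.** If $\alpha$ is integrable, then $S(\rho)$ depends only on the kernel of $\rho$ in $A$.

*Proof.* Let $\xi\in B$ be square-integrable, and put $m=\|\,|\xi\rangle\!\rangle\|$. For $v\in H$, the function $\Lambda_\xi v$ is the Fourier transform of $x\mapsto\pi(\xi)^*u_x^{-1}v$. If $Z$ has finite measure $|Z|$, then $\Lambda_\xi E_u(Z)v=\chi_Z\Lambda_\xi v$ is integrable, and Fourier inversion at the unit gives
$$\pi(\xi)^*E_u(Z)v=\int_Z(\Lambda_\xi v)(t)\,dt .$$
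Hence $\pi(\xi)^*E_u(Z)\pi(\xi)\le m^2|Z|$. For a bounded integrable Borel function $g$, the Cauchy–Schwarz inequality then yields
$$\Big\|\pi(\xi)^*\Big(\int_G g\,dE_u\Big)\pi(\xi)\Big\|\le m^2\|g\|_1 .$$

Suppose that $g(t)=\int_\Gamma\varphi(x)(t,x)\,dx$ with $\varphi\in L^1(\Gamma)$. The operator on the left is then $\rho(c_g)$, where $c_g\in L^1(\Gamma,B)$ is the function $x\mapsto\varphi(x)\xi^*\alpha_x(\xi)$. Such $g$ are dense in $L^1(G)$, and the estimate is uniform in $\rho$. So there is an element $c_{Z,\xi}\in A$ such that
$$\rho(c_{Z,\xi})=\pi(\xi)^*E_u(Z)\pi(\xi)$$
for every $\rho$. Consequently $E_u(Z)=0$ if and only if $\ker\rho$ contains all the $c_{Z,\xi}$. $\square$

**4.6. Corollary.** Suppose that every primitive ideal of $B\rtimes_\alpha\Gamma$ is invariant under $G$, as happens when the crossed product is simple. Then $\alpha$ is integrable if and only if $\alpha\otimes\mathrm{id}_{\mathcal K}$ is dual. In this case $\alpha\otimes\mathrm{id}_{\mathcal K}$ is conjugate to the dual action on the ordinary crossed product $(A\otimes\mathcal K)\rtimes G$.

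*Proof.* One implication is contained in (4.4). Let $\alpha$ be integrable and let $\rho\in\widehat A$. By (4.5), $S(\rho)=S(\rho_t)=t^{-1}S(\rho)$ for all $t$. Since $S(\rho)$ is not null, it equals $G$. So (4.4.ii) holds with $U=\widehat A$, and $B^\infty\cong L^\infty$, the sum of countably many copies of $L$. Passing to compact operators, $\alpha\otimes\mathrm{id}$ is conjugate to $\alpha\otimes\mathrm{Ad}\,\lambda\otimes\mathrm{id}$. Takai duality [17, 7.9.3] completes the proof. $\square$

By a theorem of Kishimoto [12], the hypothesis of (4.6) means that the strong Connes spectrum of $\alpha$ is all of $G$.

## 5. Actions Indexed by Trees

In this section and the next, $\Gamma$ is not compact. Thus $G$ is not discrete, and its points are null. We fix an invariant metric on $G$.

The construction rests on the following phenomenon. Suppose that representations of dimension $n+1$ converge to a direct sum of $n+1$ characters, and that a module has rank only $n$ in those representations. A continuous structure on the module must then vanish at one of the characters, but it is free to choose which. We shall impose infinitely many choices of this kind. The chosen points will have to lie in a closed null set.

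Let $\mathbb N=\{0,1,2,\dots\}$. A *tree* is a set of finite sequences in $\mathbb N$ which is closed under initial segments. Let $\mathcal T$ be the compact metrizable space of the trees which contain, for every $j\geq1$, the sequence $(j,0,\dots,0)$ of length $j$.

The trees with an infinite branch form a complete analytic set [11, 27.1]. The same is true within $\mathcal T$: one may prefix $0$ to all the nodes of a tree and then add the required sequences, with their initial segments, without affecting the existence of a branch.

For sequences $s$ and $b$ of equal length, write $s<b$ if $s_i<b_i$ for all $i$. We say that $b$ is *blocked* by $T$ if there is no $s\in T$ with $s<b$. This depends on finitely many nodes only.

We now make some choices which do not depend on $T$.

- Let $W_0,W_1,\dots$ be open balls in $G$ with pairwise disjoint closures, none containing $e$, such that every neighborhood of $e$ contains all but finitely many of them. Choose $d_0\in W_0$ and, for each $n\ge1$, a dense sequence $(d_{n,l})_{l\in\mathbb N}$ in $W_n$.
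- Let $b^1,b^2,\dots$ list the non-empty finite sequences in $\mathbb N$, each occurring infinitely often. Let $n_k$ be the length of $b^k$, and put $t_{k,i}=d_{i,b^k_i}$ for $1\le i\le n_k$.
- Let $I_k$ be an open ball about $e$ with null boundary, so small that $d_0I_k\subseteq W_0$ and $t_{k,i}I_k\subseteq W_i$ for $1\le i\le n_k$. We require the radii to tend to zero, so that the measures do too. Put $Z_k=t_{k,n_k}I_k$.

The tree enters through one further point for each $k$:
$$t_{k,0}=\begin{cases}t_{k,n_k}&\text{if $b^k$ is blocked by $T$,}\\ d_0&\text{otherwise.}\end{cases}$$

Let $D$ be the unitization of $\bigoplus_kM_{n_k+1}$. Let $\pi_k$ be its representation on the $k$-th summand and $\pi_\infty$ its character. Denote the diagonal matrix units of the $k$-th summand by $\varepsilon_{k,0},\dots,\varepsilon_{k,n_k}$, and abbreviate $\varepsilon_k=\varepsilon_{k,n_k}$. Let $\gamma$ be the action on $D$ implemented on the $k$-th summand by
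$$w_k(x)=\sum_{i=0}^{n_k}\overline{(t_{k,i},x)}\,\varepsilon_{k,i}.$$
On $L_D=L^2(G)\otimes D$ consider the projection
$$p=1-\sum_k\chi_{Z_k}\otimes\varepsilon_k .$$
The series converges on each vector $f\otimes a$, because its terms belong to different summands of $D$ and $\|\chi_{Z_k}f\|\to0$. The projection $p$ does not depend on $T$, and it is a morphism for every $T$. We refer to $\chi_{Z_k}\otimes\varepsilon_k$ as the $k$-th *hole*.

Next we embed $D$ in a simple algebra by Goodearl's method [10]. Fix a dense sequence in $G$. Choose pairs $(k_j,s_j)$, for $j\ge1$, so that every pair formed by a positive integer and a term of that sequence occurs infinitely often.

Put $r_j=4^j(n_{k_j}+1)$, and let $f_j\in M_{r_j}$ be a projection of rank $n_{k_j}+1$. Regard $\pi_{k_j}$ and $w_{k_j}$ as taking values in $f_jM_{r_j}f_j$, and set
$$v_j(x)=(1-f_j)+(s_j,x)\,w_{k_j}(x).$$
Let $F_j=M_{r_1}\otimes\dots\otimes M_{r_{j-1}}$, with $F_1=\mathbb C$. Give $C_j=D\otimes F_j$ the action $\gamma\otimes\mathrm{Ad}(v_1\otimes\dots\otimes v_{j-1})$. The maps
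$$C_j\to C_{j+1},\qquad a\otimes y\mapsto a\otimes y\otimes(1-f_j)+1\otimes y\otimes\pi_{k_j}(a),\tag{5.1}$$
are unital, injective and equivariant. Let $C$ be their inductive limit, with its action, again called $\gamma$. Operators on $L_D$ extend to $L_C=L_D\otimes_DC$ and keep their names.

**5.2. Definition.** Put $B=\mathcal K(pL_C)=p\big(\mathcal K(L^2(G))\otimes C\big)p$, and let $\alpha^T$ be the restriction of $\mathrm{Ad}\,\lambda\otimes\gamma$ to $B$.

The algebra $B$ does not depend on $T$. Denote by $\mathrm{Act}(\Gamma,B)$ the Polish space of actions, with the topology of pointwise norm convergence, uniform on compact subsets of $\Gamma$.

**5.3. Proposition.** The algebra $B$ is simple and AF, and the map $T\mapsto\alpha^T$ is continuous. If $\Gamma$ is discrete, then $B\rtimes_{\alpha^T}\Gamma$ is simple.

*Proof.* A non-zero element of $C_j$ survives under $\pi_k\otimes\mathrm{id}$ for some finite $k$. Take $l\ge j$ with $k_l=k$. By (5.1), the image of the element in $C_{l+1}$ has a non-zero diagonal block in $1\otimes F_{l+1}$, so it generates $C_{l+1}$ as an ideal. Thus $C$ is a simple AF algebra, and so is the hereditary subalgebra $B$ of $\mathcal K\otimes C$.

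For a dense set of $c\in C$, the function $x\mapsto\gamma_x(c)$ involves only finitely many of the $w_k$, and so is locally constant in $T$. This gives continuity.

Let $\Gamma$ be discrete, so that $G$ is compact. By Morita equivalence it suffices to prove that $C\rtimes\Gamma$ is simple. Put $A_D=D\rtimes\Gamma$, which contains $C^*(\Gamma)=C(G)$ unitally. The action on $F_j$ is implemented by a representation, so $C_j\rtimes\Gamma=A_D\otimes F_j$. In these terms the connecting map has the form (5.1), with $a\in A_D$, and with $\pi_{k_j}(a)$ replaced by the matrix-valued function
$$t\mapsto(\pi_{k_j},w_{k_j})_{ts_j^{-1}}(a)$$
on $G$.

A non-zero ideal of $C\rtimes\Gamma$ meets $C_j\rtimes\Gamma$ in $J_j\otimes F_j$, where the ideals $J_j$ of $A_D$ increase and are eventually non-zero. Take $0\ne a\in J_j$. The regular representations induced by the $\pi_k$ are jointly faithful. By (3.1.ii) there are therefore a finite $k$ and a non-empty open set $O$ with $(\pi_k,w_k)_t(a)\ne0$ for $t\in O$.

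For each $l\ge j$ with $k_l=k$, the ideal $J_{l+1}$ contains the entries of the function displayed above, with $l$ in place of $j$. These entries have no common zero on $s_lO$. Finitely many such sets cover $G$, so some $J_l$ contains an invertible element. $\square$

The holes can be moved. Choose an index $i(k)\in\{0,\dots,n_k\}$ for each $k$. If $i(k)=n_k$, put $V_k=1$. Otherwise let $V_k$ be the unitary on $L^2(G)\otimes\mathbb C^{n_k+1}$ which exchanges $L^2(t_{k,n_k}I_k)$ in the last coordinate with $L^2(t_{k,i(k)}I_k)$ in coordinate $i(k)$, by translation, and is the identity on the orthogonal complement.

On coordinate $i$, the operator $\lambda_x\otimes w_k(x)$ is multiplication by $(tt_{k,i}^{-1},x)$. Hence it commutes with $V_k$. The series
$$V=1+\sum_k(V_k-1),$$
whose $k$-th term acts on the $k$-th summand of $D$, converges for the same reason as the one defining $p$. It defines a self-adjoint unitary morphism of $L_D$, which conjugates the $k$-th hole to $\chi_{Z'_k}\otimes\varepsilon'_k$, where
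$$Z'_k=t_{k,i(k)}I_k,\qquad\varepsilon'_k=\varepsilon_{k,i(k)}.$$

**5.4. Proposition.** Every $\alpha^T$ is integrable, and $\alpha^T\otimes\mathrm{id}_{\mathcal K}$ is conjugate to the dual action on a crossed product.

*Proof.* Take $i(k)=0$ for all $k$. Then $V(1-p)V\le p$, so $pL_C+VpL_C=L_C$. By (2.4), the modules $pL_C$ and $L_C$ have equivalent infinite multiples. Takai duality gives the second assertion, as in (4.6). The first then follows from (4.4). $\square$

For finite $j\geq1$, let $O_j$ be the complement of the closed set $\{e\}\cup\bigcup_{n>j}\overline{W_n}$, and let $O_\infty=G$. The projections $q_j=\chi_{O_j}\otimes1$ are morphisms which commute with $p$ and increase strictly to $1$. So the invariant hereditary subalgebras
$$B_j=\mathcal K(q_jpL_C),\qquad j<\infty,$$
increase and have dense union in $B=B_\infty$.

**5.5. Proposition.** For every finite $j$, the restriction of $\alpha^T$ to $B_j$ is Rieffel proper. If $T$ has an infinite branch, then $\alpha^T$ is Rieffel proper.

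*Proof.* For finite $j$, let $s$ be a node of $T$ of length $j$. For $j=\infty$, let $s$ be a branch. The set
$$N=\{e,d_0\}\cup\{d_{i,l}:1\le i\le j,\ l\le s_i\}$$
is compact and countable, hence null.

Suppose $n_k\le j$. If $b^k$ is not blocked, then $t_{k,0}=d_0\in N$. If it is blocked, then $(s_1,\dots,s_{n_k})<b^k$ fails, so $b^k_i\le s_i$ for some $i$, and $t_{k,i}\in N$. In either case we can choose $i(k)$ with $t_{k,i(k)}\in N$. When $n_k>j$ we put $i(k)=n_k$.

For $n_k\le j$ the sets $Z_k$ and $Z'_k$ lie in $O_j$, while for $n_k>j$ the set $Z_k$ is disjoint from $O_j$. Hence
$$P:=Vq_jpV=q_j-\sum_{n_k\le j}\chi_{Z'_k}\otimes\varepsilon'_k,$$
and $q_jpL_C\cong PL_C$.

For an open set $O$, let $\mathcal D(O)$ consist of the continuous functions with compact support in $O$ and integrable Fourier transform. This is a self-adjoint algebra, dense in $L^2(O)$. Let $R$ be the span of those tensors $f\otimes c$, with $f\in\mathcal D(G)$ and $c\in C$, which belong to $PL_C$. Since
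$$\langle f\otimes c,\ x(f'\otimes c')\rangle=\langle f,\lambda_xf'\rangle\,c^*\gamma_x(c'),$$
the function $x\mapsto\|\langle\xi,x\eta\rangle\|$ is integrable for all $\xi,\eta\in R$.

We claim that $R$ is dense in $PL_C$. As $RC\subseteq R$ and $P=Pq_j$, it is enough to approximate $P(f\otimes1)$ for $f\in\mathcal D(O_j\setminus N)$. The balls $Z'_k$ occurring in $P$ are centered on $N$, and their radii tend to zero. So the set $F$ of those $k$ for which they meet the support of $f$ is finite, and
$$P(f\otimes1)=f\otimes\Big(1-\sum_{k\in F}\varepsilon'_k\Big)+\sum_{k\in F}\chi_{O_j\setminus Z'_k}f\otimes\varepsilon'_k .$$
The first term is in $R$. Since $Z'_k$ has null boundary, each remaining term is a limit of tensors $g\otimes\varepsilon'_k\in R$, with $g\in\mathcal D(O_j\setminus\overline{Z'_k})$. This proves the claim.

The operators $\zeta\mapsto\xi\langle\eta,\zeta\rangle$, with $\xi\in R$ and $\eta\in PL_C$, now span a dense subspace of $\mathcal K(PL_C)$ which satisfies the condition in (2.3.v). $\square$

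## 6. The Complexity of Duality

We keep the notation of the previous section and write $A_C=C\rtimes\Gamma$. It remains to extract a branch of $T$ from a continuous structure. The first step is a semicontinuity property of multiplicities, which extends Meyer's observation for Hilbert spaces [15].

**6.1. Lemma.** Suppose that $pL_C$ is continuous. Then there is a sequence of positive elements $c_m\in A_C$ with the following property. If $\rho$ is a covariant representation of $C$ in a von Neumann algebra with a finite normal trace $\tau$, then for almost every $t$,
$$\tau(\rho_t(c_m))\nearrow\tau(p^\rho(t)).$$

*Proof.* Let $(\xi_i)$ be a dense sequence in a dense relatively continuous subspace. Let
$$X_m=\big(|\xi_1\rangle\!\rangle,\dots,|\xi_m\rangle\!\rangle\big),$$
a row of morphisms of $L_C$. Then $X_m^*X_m\in M_m(A_C)$. Put $\varphi_m(y)=y/(y+1/m)$, and let $c_m$ be the sum of the diagonal entries of $\varphi_m(X_m^*X_m)$. By (3.1) and the trace property,
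$$\tau(\rho_t(c_m))=\tau\big(\varphi_m(X_mX_m^*)^\rho(t)\big)$$
for almost every $t$.

The functions $\varphi_m$ increase with $m$ and are operator monotone, and the operators $X_mX_m^*$ increase too. So the $\varphi_m(X_mX_m^*)^\rho$ form an increasing sequence bounded by $p^\rho$. Its supremum dominates the range projection of each $(X_mX_m^*)^\rho$, and by (2.3.i) these projections increase to $p^\rho$. The supremum is therefore $p^\rho$, and normality finishes the proof. $\square$

Let $(M,\tau)$ be the tracial infinite tensor product of the matrix algebras $M_{r_j}$. Give $M_{n_k+1}\otimes M$ the trace $\tau_k=\mathrm{Tr}\otimes\tau$, where $\mathrm{Tr}$ is not normalized. Since $\tau(f_j)=4^{-j}$, the number $\kappa=\prod_j(1-4^{-j})$ is the trace of $\prod_j(1-f_j)$, and it is positive.

**6.2. Lemma.** For each $T$ there are covariant representations $\rho^\infty$ of $C$ in $M$, and $\rho^k$ of $C$ in $M_{n_k+1}\otimes M$, with the following properties.

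i) For every $c\in A_C$,
$$\lim_{k\to\infty}\ \sup_{t\in G}\Big\|\rho^k_t(c)-\sum_{i=0}^{n_k}\varepsilon_{k,i}\otimes\rho^\infty_{tt_{k,i}}(c)\Big\|=0 .$$

ii) There is an upper semicontinuous function $r\colon G\to[0,1]$ such that, for almost every $t$,
$$\tau\big(p^{\rho^\infty}(t)\big)=r(t),\qquad\tau_k\big(p^{\rho^k}(t)\big)=\sum_{i=0}^{n_k}r(tt_{k,i})-\kappa\,\chi_{I_k}(t).$$

*Proof.* For $k\le\infty$, let $\pi_{k,l}=\pi_k\otimes\mathrm{id}$ on $C_l=D\otimes F_l$, where we view $F_l$ as a subalgebra of $M$. By (5.1), for $c\in C_l$ the operators $\pi_{k,l+1}(c)$ and $\pi_{k,l}(c)$ agree on the projection $1-f_l$. They therefore converge strongly as $l\to\infty$, and the limits define a unital representation $\Pi_k$ of $C$.

Likewise, the products $v_1(x)\otimes\dots\otimes v_l(x)$ converge in the trace 2-norm, uniformly in $x$, to a continuous unitary representation $v$ in $M$. Passing to the limit in the covariance relations, we see that
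$$\rho^\infty=(\Pi_\infty,v),\qquad\rho^k=(\Pi_k,\,w_k\otimes v)$$
are covariant.

The maps $\pi_k$ and $1\otimes\pi_\infty$ agree on the unit of $D$. So the second term of (5.1) contributes nothing to $\pi_{k,l+1}-1\otimes\pi_{\infty,l+1}$. Putting $z_j=\prod_{l\ge j}(1-f_l)$, we obtain
$$\Pi_k(c)-1\otimes\Pi_\infty(c)=\big(\pi_{k,j}(c)-1\otimes\pi_{\infty,j}(c)\big)z_j,\qquad c\in C_j.\tag{$\dagger$}$$
The right side tends to zero in norm as $k\to\infty$. By density, the left side does so for every $c\in C$. Dominated convergence now gives (i) for $c\in C_c(\Gamma,C)$, and density gives it in general.

For (ii), define
$$r(t)=1-\sum_l\tau\big(E_v(tZ_l^{-1})\,\Pi_\infty(\varepsilon_l)\big).$$
The first formula follows from (3.1.iii). The $\Pi_\infty(\varepsilon_l)$ are orthogonal projections commuting with $v$, so $0\le r\le1$. Each summand has the form $\nu_l(tZ_l^{-1})$ for a positive measure $\nu_l$. Since $Z_l$ is open, Fatou's lemma shows that it is lower semicontinuous in $t$. Hence $r$ is upper semicontinuous.

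By $(\dagger)$,
$$\Pi_k(\varepsilon_l)=1\otimes\Pi_\infty(\varepsilon_l)+\delta_{kl}\,\varepsilon_k\otimes z_1 .$$
The spectral measure of $w_k\otimes v$ is $Y\mapsto\sum_i\varepsilon_{k,i}\otimes E_v(t_{k,i}Y)$. So (3.1.iii) gives
$$\tau_k\big(p^{\rho^k}(t)\big)=\sum_{i=0}^{n_k}r(tt_{k,i})-\tau\big(E_v(tt_{k,n_k}Z_k^{-1})\,z_1\big).$$
Now $v(x)z_1=z_1$ for all $x$, and $tt_{k,n_k}Z_k^{-1}=tI_k^{-1}$. The last term therefore equals $\kappa$ if $t\in I_k$, and vanishes otherwise. $\square$

**6.3. Proposition.** If $\alpha^T$ is dual, then $T$ has an infinite branch.

*Proof.* By parts (iii) and (iv) of (2.3), the module $pL_C$ is continuous. Take $(c_m)$ as in (6.1), and put
$$h_m(t)=\tau(\rho^\infty_t(c_m)).$$
These functions are continuous and increase almost everywhere to $r$. By continuity, they increase everywhere.

Fix $n\ge1$. Since $r$ is upper semicontinuous, the set
$$\bigcup_m\big\{t:\ r(t)-h_m(t)<\kappa\,2^{-n-1}\big\}$$
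is open. Its complement is null, so it is dense, and it contains $d_{n,b_n}$ for some $b_n\in\mathbb N$. This defines an infinite sequence $(b_1,b_2,\dots)$.

We claim that none of its initial segments is blocked. Suppose that $(b_1,\dots,b_n)$ is. Put $t_i=d_{i,b_i}$ for $1\le i\le n$, and $t_0=t_n$. There are an index $m$ and a neighborhood $O$ of $e$ such that $r-h_m<\kappa2^{-i-1}$ on $t_iO$ for $1\le i\le n$. Since $2^{-n-1}+\sum_{i=1}^n2^{-i-1}=1/2$, we get
$$\sum_{i=0}^nh_m(tt_i)>\sum_{i=0}^nr(tt_i)-\frac\kappa2,\qquad t\in O.$$

There are infinitely many $k$ with $b^k=(b_1,\dots,b_n)$. For these, $t_{k,i}=t_i$ for $0\le i\le n$, and $\tau_k(1)=n+1$. By (6.2.i) we may choose one so large that $I_k\subseteq O$ and
$$\tau_k(\rho^k_t(c_m))>\sum_{i=0}^nh_m(tt_i)-\frac\kappa2,\qquad t\in G.$$
Combining the two inequalities with (6.2.ii), we obtain for almost every $t\in I_k$
$$\tau_k(\rho^k_t(c_m))>\sum_{i=0}^nr(tt_i)-\kappa=\tau_k\big(p^{\rho^k}(t)\big).$$
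As $I_k$ has positive measure, this contradicts (6.1). The claim is proved.

The nodes $s=(s_1,\dots,s_n)$ of $T$ with $s<(b_1,\dots,b_n)$ form a finitely branching subtree. By the claim it is infinite, so it has a branch by König's lemma. $\square$

We can now state the main result.

**6.4. Theorem.** Let $\Gamma$ be a non-compact, second countable, locally compact abelian group. There are a separable simple AF algebra $B$ and a continuous map $T\mapsto\alpha^T$ from $\mathcal T$ to $\mathrm{Act}(\Gamma,B)$ with the following properties.

i) Every $\alpha^T$ is integrable, and $\alpha^T\otimes\mathrm{id}_{\mathcal K}$ is dual. If $\Gamma$ is discrete, then $B\rtimes_{\alpha^T}\Gamma$ is simple.

ii) $B$ is the closure of an increasing sequence of invariant hereditary subalgebras, on each of which every $\alpha^T$ is Rieffel proper and dual.

iii) $\alpha^T$ is dual if and only if it is Rieffel proper, if and only if $T$ has an infinite branch.

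The dual actions and the Rieffel proper actions both form complete analytic subsets of $\mathrm{Act}(\Gamma,B)$. In particular, neither set is Borel.

*Proof.* Statements (i) to (iii) follow from (5.3), (5.4), (5.5), (6.3) and (2.3.v). Since the trees with an infinite branch form a complete analytic set, it remains only to show that the two sets of actions are analytic.

By (2.3.v), $\alpha$ is Rieffel proper if and only if there is a dense sequence $(\xi_n)$ in $B$ such that
$$\int_\Gamma\|\xi_n^*\alpha_x(\xi_m)\|\,dx<\infty\quad\text{for all }n,m.$$
This is a Borel condition on the pair $(\alpha,(\xi_n))$, so its projection to $\mathrm{Act}(\Gamma,B)$ is analytic.

By (2.3.iv), $\alpha$ is dual if and only if there is a dense sequence of square-integrable elements with $\langle\!\langle\xi_n|\xi_m\rangle\!\rangle\in B\rtimes_\alpha\Gamma$ for all $n,m$. We check that this too is a Borel condition.

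Fix an increasing sequence of compact sets whose interiors cover $\Gamma$, and let $a_l$ be the integral of $\alpha_x(\xi\xi^*)$ over the $l$-th set. Then $\xi$ is square-integrable if and only if $(a_l)$ is bounded and $(\eta^*a_l\eta)$ is a Cauchy sequence for all $\eta$ in a fixed countable dense subset of $B$. This is Borel in $(\alpha,\xi)$.

Next, $\langle\!\langle\xi|\eta\rangle\!\rangle$ lies in the crossed product if and only if
$$\inf_K\ \sup_{f,g}\ \big\|\big\langle f,\ (\langle\!\langle\xi|\eta\rangle\!\rangle-K)\,g\big\rangle\big\|=0 .$$
Here $K$ runs through a countable $L^1$-dense subset of $C_c(\Gamma,B)$, and $f,g$ run through a countable subset of $C_c(\Gamma,B)$ which is dense in the unit ball of $L_B$. These sets do not depend on $\alpha$, and each of the norms depends continuously on $(\alpha,\xi,\eta)$. The condition is therefore Borel. $\square$

## 7. Concluding Remarks

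The question in [5, §7] thus has different answers before and after stabilization. For $\alpha\otimes\mathrm{id}_{\mathcal K}$, integrability together with the spectral condition of (4.4) is necessary and sufficient, and the interior representations single out a preferred ideal of the crossed product.

For $\alpha$ itself, the existence statement in the criteria of [6], [2] and [19] cannot be replaced by a Borel condition, such as one built from countably many norm estimates and limits. By (6.4.ii), neither can it be replaced by a property which passes to closures of increasing unions of invariant hereditary subalgebras. All this is already true for single automorphisms of a simple AF algebra with simple crossed product.

The inductive limit in section (5) served only to obtain simplicity. If it is omitted, the same proofs apply with $C=D$, $M=\mathbb C$, $r=1$ and $\kappa=1$. One obtains (6.4), without the simplicity assertions, for a liminary algebra whose spectrum is a convergent sequence.

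Our obstruction comes from traces which converge to non-trivial sums of other traces. It would be interesting to know whether it is the only source of complexity. Specifically, is duality a Borel property among the integrable actions whose crossed product has continuous trace? We also leave open whether the Rieffel proper actions of every non-compact second countable group, abelian or not, can form a complete analytic set.
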